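# Tight Space Bounds for Approximating Logistic Loss in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polylogarithmic factors, the number of bits needed to approximate logistic loss to $\epsilon$-relative error. For $n$ points in dimension $d\ge2$, complexity measure at most $\mu$, and failure probability $\delta$ per query, the answer is
$$\tilde\Theta\Big(d\cdot\min\Big\{n,\ \min\{d,\log\tfrac1\delta\}\cdot\mu^{1-2/d}\,\epsilon^{-2(d-1)/(d+2)}\Big\}\Big).$$
No relation between the parameters is assumed. When $d\ge\log(\mu/\epsilon)$ and $n$ is large, this gives $\tilde\Theta(d^2\mu/\epsilon^2)$ bits for the for-all guarantee and $\tilde\Theta(d\mu/\epsilon^2)$ bits for the for-each guarantee. Dexter, Drineas and Khanna proved lower bounds of $\tilde\Omega(d/\epsilon^2)$ and $\tilde\Omega(d\mu)$, and our result answers their open questions on space complexity. In lower dimensions, we construct coresets whose size is sublinear in $\mu$ and prove that they are optimal.

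## 1 Introduction

Fitting a logistic regression model requires many evaluations of its loss, so it is useful to replace a large data set by a small summary from which the loss can be estimated. For a matrix $\mathbf X\in\mathbb R^{n\times d}$ with rows $x_i^T$ and labels $y_i\in\{-1,1\}$, the logistic loss is
$$\mathcal L(\beta)=\sum_{i=1}^n\ell(-y_ix_i^T\beta),\qquad \ell(t)=\log(1+e^t).$$
We absorb the labels into the rows, so that every $y_i=-1$. We study data structures $\tilde{\mathcal L}$ that satisfy
$$(1-\epsilon)\mathcal L(\beta)\le\tilde{\mathcal L}(\beta)\le(1+\epsilon)\mathcal L(\beta).\tag{1}$$
The standard example is a *coreset*, a nonnegatively weighted subset of the rows whose loss satisfies (1) for all $\beta$. How far the data can be compressed depends on the following measure.

**Definition 1** (Classification complexity [2]). The matrix $\mathbf X$ is *$\mu$-complex* if $\|(\mathbf X\beta)^-\|_1\le\mu\|(\mathbf X\beta)^+\|_1$ for all $\beta$, where the superscripts denote negative and positive parts.

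Every $\mu$-complex input has a coreset of $\tilde O(d\mu/\epsilon^2)$ rows [4], which occupies $\tilde O(d^2\mu/\epsilon^2)$ bits. Dexter, Drineas and Khanna [1] showed that any data structure needs $\tilde\Omega(d/\epsilon^2)$ bits for constant $\mu$ and $\tilde\Omega(d\mu)$ bits for constant $\epsilon$, provided that $d$ is large enough. They asked for a bound covering all $\epsilon$ and $\mu$, whether the remaining factor $d$ is necessary, and what happens when (1) is required only for each fixed query.

### 1.1 Our contributions

Let $\mathsf S(n,d,\mu,\epsilon,\delta)$ be the least number of bits in a randomized data structure that, for every $\mu$-complex input and every fixed $\beta$, satisfies (1) with probability at least $1-\delta$. The *for-each* guarantee is $\delta=1/3$. We use $\delta=0$ to denote the *for-all* guarantee, under which (1) holds for all $\beta$ simultaneously with probability $2/3$. Throughout,
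$$m=\mu^{1-2/d}\,\epsilon^{-2(d-1)/(d+2)},\qquad q=\min\{d,\log(1/\delta)\}.$$

**Theorem 1.** *There is an absolute constant $\epsilon_0>0$ such that, for all $n,d\ge2$, $\mu\ge1$, $0<\epsilon\le\epsilon_0$ and $0\le\delta\le1/3$,*
$$\mathsf S(n,d,\mu,\epsilon,\delta)=\tilde\Theta\big(d\cdot\min\{n,\,qm\}\big).$$

The hidden factors are powers of $\log(nd\mu/\epsilon)$ whose exponents do not depend on $d$. Our results are as follows.

- We prove the lower bound for all parameters with one construction (Theorem 2). It shows that no data structure improves on optimal coresets by more than polylogarithmic factors under the for-all guarantee.
- When $\mu/\epsilon$ is polynomial in $d$, we prove an $\Omega(d^2\mu/\epsilon^2)$ for-all lower bound with no logarithmic loss (Theorem 3).
- We give a for-each data structure with $\tilde O(d\mu/\epsilon^2)$ bits (Theorem 4). The weaker guarantee therefore does save a factor $d$.
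- In low dimension, we construct coresets with $\tilde O(m)$ rows (Theorem 5). For example, the optimal size for $d=3$ is $\tilde\Theta(\mu^{1/3}\epsilon^{-4/5})$, whereas [4] gives $\tilde O(\mu\epsilon^{-2})$.

### 1.2 Related Work

Coresets for $\mu$-complex data were introduced in [2] and improved in [3, 5, 4]. Woodruff and Yasuda [5] also proved a lower bound in terms of $\mu$ for mergeable coresets. For $d\ge\log(\mu/\epsilon)$, the for-all upper bound in Theorem 1 is that of Munteanu and Omlor [4].

Lower bounds for sketching $\|\mathbf A\beta\|_1$ transfer to logistic loss with $\mu=1$. Li, Wang and Woodruff [6] proved $\tilde\Omega(d/\epsilon^2)$ for that problem. Li [7] recently proved the for-all bound $\Omega(d^2/(\epsilon^2\log^7(2/\epsilon)))$, assuming $d=\Omega(\log(1/\epsilon))$ and $n=\tilde\Omega(d/\epsilon^4)$. This is the closest earlier result, and it already closes the factor $d$ gap for constant $\mu$ in that range. For constant $d$, the exponent $2(d-1)/(d+2)$ is known from zonoid approximation [9, 10] and from the subspace sketch bounds of Li, Lin and Woodruff [8]. These results do not involve $\mu$.

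Directed cuts are ReLU losses. The lower bound of Cheng et al. [11] for balanced graphs thus gives a joint for-all bound $\Omega(d\mu/\epsilon^2)$ when $\mu/\epsilon^2\le d/2$, a factor $d$ below ours.

Several of our tools have precedents.

- Isolating points by placing them in convex position appears in [2]. Appending a reflected, rescaled copy of the data to control $\mu$ appears in [1].
- The box queries in Theorem 3 resemble those used for itemset sketches [12].
- Theorem 4 builds on Cauchy sketches [13], perfect $\ell_1$ sampling [14] and Newman's argument [15].
- Economical coverings of convex bodies, and counting their cells through polarity, come from polytope approximation [16, 17]. We prove versions with explicit dependence on $d$ using the logarithmic Laplace transform, following Klartag [18] and Bubeck and Eldan [19].

### 1.3 Notation

As in [1], entries of $\mathbf X$ have $O(\log nd)$ bits and running time is unrestricted. After scaling, we take the entries to be integers of magnitude at most $(nd)^{c_0}$, for a sufficiently large constant $c_0$. The query algorithm may depend on $n,d,\mu,\epsilon,\delta$.

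We write $t_+=\max\{t,0\}$, and $\mathcal R(\beta;\mathbf X)=\sum_i(x_i^T\beta)_+$ for the ReLU loss. We use $|v|$ for the Euclidean norm and $\mathbb B$ for its unit ball. The letters $c,C$ denote positive absolute constants.

For $\mu$-complex data, $\|\mathbf X\beta\|_1\le2\mu\mathcal L(\beta)$. Together with $\ell(t)\ge\log2-|t|/2$, this gives
$$n+\|\mathbf X\beta\|_1\le5\mu\,\mathcal L(\beta).\tag{2}$$
Appendix A states the external results that we use, and Appendix B contains the deferred proofs.

## 2 Space complexity lower bounds

Both lower bounds use the following counting lemma. The passage from logistic loss to ReLU loss is as in [1].

**Lemma 1.** *Let $C\le N\le n/2$. For $z\in\{0,1\}^{N\times r}$, let $\mathbf A_z\in\mathbb Z^{N\times d}$ have column sums determined by those of $z$. Let $\mathcal Q\subset\mathbb R^d$ be finite, $\mu_0$ a positive integer, and $\Delta\ge1$. Suppose that:*

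1. *$\mathcal R(\beta;\mathbf A_z)+\mathcal R(-\beta;\mathbf A_z)/\mu_0\le\Delta$ for all $z$ and all $\beta\in\mathcal Q$.*
2. *If $z,z'$ differ in at least $Nr/4$ entries, then $|\mathcal R(\beta;\mathbf A_z)-\mathcal R(\beta;\mathbf A_{z'})|>6\epsilon\Delta$ for some $\beta\in\mathcal Q$.*

*Form $\mathbf X_z$ by stacking $\mu_0\mathbf A_z$, $-\mathbf A_z$ and $n-2N$ zero rows. Then $\mathbf X_z$ is $\mu_0$-complex. A data structure that, for each $z$, satisfies (1) on all of $(n/\epsilon)\mathcal Q$ with probability $2/3$ uses $\Omega(Nr)$ bits.*

*Proof.* We have
$$\mathcal R(\beta;\mathbf X_z)=\mu_0\mathcal R(\beta;\mathbf A_z)+\mathcal R(-\beta;\mathbf A_z)=(\mu_0+1)\mathcal R(\beta;\mathbf A_z)-\mathbf 1^T\mathbf A_z\beta.$$
The first equality shows that $\mathbf X_z$ is $\mu_0$-complex. Since $|\mathcal L(t\beta)/t-\mathcal R(\beta;\mathbf X_z)|\le n/t$, a correct answer at $(n/\epsilon)\beta$ determines $\mathcal R(\beta;\mathbf X_z)$ to within $3\epsilon\mu_0\Delta$.

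Fix the randomness so that the data structure succeeds for two thirds of all $z$. By condition 2, successful inputs with the same memory content and the same column sums differ in fewer than $Nr/4$ entries. By Hoeffding's inequality, a Hamming ball of that radius contains at most an $e^{-Nr/8}$ fraction of all $z$. A structure with $S$ bits therefore satisfies $2^S(N+1)^r\ge\frac23e^{Nr/8}$. ∎

### 2.1 A lower bound for all parameters

The dependence on $\epsilon$ comes from the fact that ReLU queries detect any perturbation of a grid.

**Lemma 2.** *Let $V=\{0,\dots,L-1\}^k$. There is a set $\mathcal W$ of affine functions $\omega(s,u)=s+w\cdot u-b$ on $\mathbb R\times\mathbb R^{k-1}$, with $w\in[0,2]^{k-1}$, $|b|\le3kL$ and $\log|\mathcal W|=O(k^2\log(2kL))$, such that every $\gamma\in\mathbb R^V$ satisfies*
$$\max_{\omega\in\mathcal W}\Big|\sum_{v\in V}\gamma_v\,\omega(v)_+\Big|\ge\frac{c\,\|\gamma\|_2}{k\sqrt L}.$$
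*One member of $\mathcal W$ is negative on all of $V$.*

We place $J$ copies of the grid along a paraboloid, so that a query can isolate one copy. Each row stores $r$ bits, and $p$ independent blocks are queried at once. These three steps produce the factors $\mu^{1-2/d}$, $d$ and $q$, respectively.

**Theorem 2.** *Under the assumptions of Theorem 1, $\mathsf S=\tilde\Omega(d\min\{n,qm\})$.*

*Proof.* Set
$$D=\min\{d-1,\lceil\log(\mu/\epsilon)\rceil\},\qquad k=\min\{d-1,\lceil\log(1/\epsilon)\rceil\},$$
and, for a small constant $c_1$,
$$p^*=\max\Big\{1,\Big\lfloor\frac q{2D}\Big\rfloor\Big\},\quad J^*=\max\Big\{1,\Big\lfloor\Big(\frac\mu{20D}\Big)^{\frac{D-1}{D+1}}\Big\rfloor\Big\},\quad M^*=\Big\lfloor\Big(\frac{c_1}{k^4\epsilon^2}\Big)^{\frac k{k+3}}\Big\rfloor.$$
For $\epsilon_0$ small enough, $M^*\ge1$. Either $D=d-1$ or $D\ge\log\mu$, and either $k=d-1$ or $k\ge\log(1/\epsilon)$. Hence $p^*J^*M^*=\tilde\Omega(qm)$.

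Decreasing these integers by one at a time, we obtain positive integers $p\le p^*$, $J\le J^*$ and $M\le M^*$ with
$$\tfrac14\min\{n,p^*J^*M^*\}\le N:=pJM\le n/2.$$
Let $r=d-pD$, so that $r\ge d/(2D)$. It suffices to prove the bound $\tilde\Omega(Nr)$. If $N$ is bounded by a constant, this follows from INDEX: use the rows $\pm x$ with $x\in\{0,1\}^d$, and query large multiples of coordinate vectors. We may therefore assume that $N$ is large.

**The matrix.** Let $L=2\lceil M^{1/k}\rceil$ and $B=5kL$, so that $|\omega|\le B$ on $V$ for all $\omega\in\mathcal W$. Choose $M$ distinct points $(s_j,u_j)\in V$ with $s_j$ even. Pad the vectors $u_j$ and $w$ with zeros to length $D-1$. Choose $J$ distinct centers $a\in\{0,\dots,\lceil J^{1/(D-1)}\rceil-1\}^{D-1}$. If $D=1$, then $J=1$ and the center is the empty vector.

The matrix $\mathbf A_z$ has $r$ data columns, followed by $p$ blocks of $D$ columns. Its rows are indexed by a block $i$, a center $a$ and an index $j$. Row $(i,a,j)$ has the entry
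$$s_j+z_{iaj,l}-5B|a|^2-10\,a\cdot u_j$$
in data column $l$, the vector $(Ba+u_j,1)$ in block $i$, and zeros elsewhere.

**The queries.** A query in $\mathcal Q$ is specified by a data column $l$, a center $a^*$, and functions $\omega_1,\dots,\omega_p\in\mathcal W$ with parameters $(w_i,b_i)$. It equals $e_l$ on the data columns, and on block $i$ it equals
$$\big(10a^*+w_i,\ -5B|a^*|^2-B\,w_i\cdot a^*-b_i\big).$$
With $g=a-a^*$, its inner product with row $(i,a,j)$ is
$$\omega_i(s_j+z_{iaj,l},u_j)-5B|g|^2+g\cdot(Bw_i-10u_j).$$
Since $g$ is integral, $\|g\|_1\le|g|^2$, so the last term has magnitude at most $4B|g|^2$. For $g\ne0$, the inner product therefore lies in $[-10B|g|^2,0]$. Consequently,
$$\mathcal R(\beta;\mathbf A_z)=\sum_{i=1}^p\sum_{j=1}^M\omega_i(s_j+z_{ia^*j,l},u_j)_+.\tag{3}$$

Take $\mu_0=1$ if $J=1$, and $\mu_0=\lceil10DJ^{(D+1)/(D-1)}\rceil$ otherwise. In the second case, $|g|^2\le DJ^{2/(D-1)}$. In both cases $\mu_0\le\mu$, the entries of $\mathbf X_z$ are polynomial in $nd$, and condition 1 of Lemma 1 holds with $\Delta=2pMB$.

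**Separation.** Suppose that $z,z'$ differ in at least a quarter of their entries. By averaging, there are $l$ and $a^*$ such that $\sum_ih_i\ge pM/4$, where $h_i$ counts the $j$ with $z_{ia^*j,l}\ne z'_{ia^*j,l}$. The $2M$ points $(s_j,u_j)$ and $(s_j+1,u_j)$ are distinct members of $V$. Lemma 2 thus gives $\omega_i$ for which the $i$-th inner sums in (3) differ by at least
$$\frac{c\sqrt{h_i}}{k\sqrt L}\ge\frac{c\,h_i}{k\sqrt{LM}}.$$
Keep the blocks whose differences have the sign with the larger total. Switch off the others using the negative member of $\mathcal W$. The two losses then differ by at least $cp\sqrt M/(8k\sqrt L)$. Since $L\le4M^{1/k}$ and $M^{1+3/k}\le c_1/(k^4\epsilon^2)$, this exceeds $6\epsilon\Delta$ when $c_1$ is small. This is condition 2.

Finally, $\log|\mathcal Q|=\tilde O(q)$. If $\delta>0$, the median of $t$ independent copies of the data structure fails on a given query with probability $\delta^{\Omega(t)}$. Hence $\tilde O(1)$ copies answer all the required queries with probability $2/3$. If $\delta=0$, one copy suffices. Lemma 1 completes the proof. ∎

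### 2.2 An $\Omega(d^2\mu/\epsilon^2)$ lower bound without logarithmic factors

**Theorem 3.** *Fix an integer $t\ge1$. Suppose that $\mu/\epsilon^2\le d^t$, $n\ge d\mu/\epsilon^2$, and $\epsilon$ is sufficiently small in terms of $t$. Then the for-all guarantee requires $\Omega_t(d^2\mu/\epsilon^2)$ bits.*

*Proof.* We may assume that $d$ is large in terms of $t$, since otherwise the bound is a constant. For a small $c_t>0$, let
$$r=\lfloor d/(2t+2)\rfloor,\qquad J=\min\{\lfloor\mu\rfloor,r^t\},\qquad M=\min\{\lfloor c_t\epsilon^{-2}\rfloor,r^t\}.$$
Rows are indexed by $(i,a,j)$, where $i\in[r]$, and $a$ and $j$ range over subsets of $[r]^t$ of sizes $J$ and $M$. The row is
$$(z_{iaj},\ e_i,\ e_{a_1},\dots,e_{a_t},\ e_{j_1},\dots,e_{j_t}),\qquad z_{iaj}\in\{0,1\}^r,$$
padded with zeros.

The query $(e_l,-\mathbf 1_{[r]\setminus I_0},\dots,-\mathbf 1_{[r]\setminus I_{2t}})$ has ReLU loss equal to the sum of $z_{iaj,l}$ over the box $I_0\times\dots\times I_{2t}$. Let $\mathcal Q$ consist of these queries with $I_1,\dots,I_t$ singletons. Condition 1 holds with $\mu_0=J$ and $\Delta=(2t+2)rM$.

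Given $z,z'$ as in condition 2, choose $l,a$ with $\sum_ih_i\ge rM/4$ as before, and set $\gamma_{ij}=z_{iaj,l}-z'_{iaj,l}$. For independent random sign vectors $\sigma^1,\dots,\sigma^t$, Khintchine's inequality gives
$$\mathbb E\sum_i\Big|\sum_j\gamma_{ij}\sigma^1_{j_1}\cdots\sigma^t_{j_t}\Big|\ge2^{-t/2}\sum_i\sqrt{h_i}\ge2^{-t/2-2}r\sqrt M.$$
For fixed signs, the sum on the left is a signed sum of $2^{t+1}$ box sums. One of them has magnitude at least $2^{-3t/2-3}r\sqrt M$, which exceeds $6\epsilon\Delta$. Lemma 1 gives $\Omega(r^2JM)$ bits. ∎

With $\mu_0=1$, the same proof applies to $\ell_1$ subspace sketches. It removes the logarithmic factors from the $\ell_1$ bit bound of [7] when $1/\epsilon$ is polynomial in $d$.

## 3 Matching upper bounds

### 3.1 The for-each guarantee

**Theorem 4.** $\mathsf S(n,d,\mu,\epsilon,1/3)=\tilde O(d\mu/\epsilon^2)$.

The proof, in Appendix B, stores a linear sketch of $\mathbf X$. Given $\beta$, the sketch tests whether a coordinate of $\mathbf X\beta$, sampled in proportion to its magnitude, is positive. This happens with probability at least $1/(2\mu)$, so $\tilde O(\mu/\epsilon^2)$ tests suffice.

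### 3.2 Coresets in low dimension

We show that the matrix of ReLU values, indexed by points and queries, is close to a matrix of low rank. Partial coloring then removes points at small cost.

In this subsection, $D=d-1$, $Q=[-1,1]^D$ and $\Lambda=Cd\log(nd\mu/\epsilon)$ for a large constant $C$. We write $a\lesssim b$ for $a\le\Lambda^{O(1)}b$. For an ellipsoid $E$, let $|E|$ be its volume and $E^+$ its dilation by $\Lambda$ about its center. A family has *bounded overlap* if no point lies in more than $\Lambda^{O(D)}$ of its members. We repeatedly use the following fact.

**(H)** *If an affine function is nonnegative on $E^+$ and is at most $a$ at a point of $E$, then it is at most $3a$ on $E^+$.*

Indeed, its value at the center is at most $a/(1-1/\Lambda)$, and its maximum on $E^+$ is at most twice that value.

**Lemma 3.** *Let $G:\mathbb R^D\to\mathbb R$ be convex and $L$-Lipschitz, where $1\le L\le e^{O(\Lambda)}$. Then $Q$ has a finite cover by ellipsoids $E$ such that:*

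1. *Each $E^+$ has diameter at most $L^{-1/2}$, and $\alpha\le G\le\alpha+1$ on $E^+$ for some affine $\alpha$.*
2. *The $E^+$ have bounded overlap.*
3. *$\sum_E1/|E|\le\Lambda^{O(D)}L^D$.*

**Lemma 4.** *Let $K\subset Q$ be closed and convex, and let $e^{-O(\Lambda)}\le t\le1$.*

1. *$K$ has a cover by ellipsoids with $E^+\subset K+t\mathbb B$, such that the $E^+$ have bounded overlap and diameter at most $\sqrt t$, and $\sum_E1/|E|\le\Lambda^{O(D)}t^{-D}$.*
2. *$K$ has a cover by at most $\Lambda^{O(D)}t^{-(D-1)/2}$ ellipsoids with $E^+\subset K+t\mathbb B$.*

Call an affine function *$\lambda$-regular* on a set if it takes no value in $(0,\lambda)$ there, or if its oscillation there is at most $\lambda/100$.

**Lemma 5.** *Let $\beta$ be a random affine function with finitely many outcomes and $|\nabla\beta|\le\Lambda$. Let $\eta>0$, $K=\{v\in Q:\mathbb E\,\beta(v)_+\le\eta\}$ and $e^{-O(\Lambda)}\le\lambda\le\rho\le1$. Then $K$ has a cover of bounded overlap by ellipsoids $F\subset[-2,2]^D$ of diameter at most $\sqrt\lambda$, such that*
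$$\sum_F\frac1{|F|}\le\frac{\Lambda^{O(D)}}{(\rho\lambda)^D},\qquad \Pr[\beta\text{ is not $\lambda$-regular on }F]\le\frac{2D\rho^2\eta}\lambda\ \text{ for every }F.$$

The next lemma is the main step. We partition both the points and the queries into cells. There are few small cells, and we approximate by polynomials on them. Polarity shows that the remaining cells rarely interact. For an affine function $\beta$, let $\|\beta\|$ be the largest absolute value of its $d$ coefficients.

**Lemma 6.** *Let $v_1,\dots,v_N\in Q$, let $\mathcal B$ be a set of affine functions with $\|\beta\|=1$, and let $0<\eta\le1$. Assume that $N,|\mathcal B|,1/\eta\le e^\Lambda$ and that $\frac1N\sum_i\beta(v_i)_+\le\Lambda\eta$ for all $\beta\in\mathcal B$. Put $s=\eta^{-(D-1)/(D+1)}$. Then there is a subspace $W\subset\mathbb R^N$ of dimension at most $N/\Lambda^4$ such that*
$$\operatorname{dist}\big((\beta(v_i)_+)_{i\le N},W\big)\lesssim N\eta\,(s/N)^{(D+3)/(2D)}\qquad\text{for all }\beta\in\mathcal B.$$

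*Proof.* Constants $C_1,C_2,C_3$ will be chosen sufficiently large, in this order. Put
$$h=\eta^{2/(D+1)},\qquad H=\Lambda^{C_1}h,\qquad\theta=\Lambda^{C_3}(s/N)^{1/D},\qquad m_0=s\theta^{-D}=N\Lambda^{-C_3D}.$$
Note that $s=h/\eta=h^{-(D-1)/2}$.

Split $\mathcal B$ into $2d$ classes by the position and sign of a largest coefficient. Within a class,
$$\beta(v)=t(v,y)=(v,1)^TP(y,1),$$
where $y\in Q$ lists the other coefficients and $P$ is a signed permutation matrix.

It suffices to approximate the matrix $(\beta(v_i)_+)$ of one class by a matrix of rank at most $N/\Lambda^7$, with
$$\text{mean squared entrywise error}\ \lesssim\ \eta h\theta^3.\tag{4}$$
Indeed, $N\eta h\theta^3\lesssim(N\eta)^2(s/N)^{1+3/D}$, so Markov's inequality gives the required distance for half of the class. We repeat on the remaining functions, at most $2\Lambda$ times for each class, and add the resulting subspaces.

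**Step 1: Exceptional rows.** At most $N/\Lambda^8$ rows have average greater than $\Lambda^9\eta$. We claim that the set $U$ of rows containing an entry greater than $H$ also has size at most $N/\Lambda^8$. We may assume that $H\le d$, since otherwise $U$ is empty.

For $i\in U$, choose $\beta_i$ with $\beta_i(v_i)>H$. At most $2\Lambda\eta N/H$ indices $j$, including $i$, satisfy $\beta_i(v_j)>H/2$. By Turán's theorem, there is $I\subset U$ with $|I|\ge|U|H/(4\Lambda\eta N)$ and $\beta_i(v_j)\le H/2$ for all distinct $i,j\in I$.

Apply Lemma 4(2) to the convex hull of these points, with parameter $H/(10\Lambda)$. If $i\in I$ and $v_i\in E$, then $\beta_i(v_i)+H/10-\beta_i$ is nonnegative on $E^+$. By (H), $\beta_i>H/2$ on $E$. Thus each ellipsoid contains at most one of the points, and
$$|U|\le\Lambda^{O(D)}N\eta H^{-(D+1)/2}=\Lambda^{O(D)-C_1(D+1)/2}N\le N/\Lambda^8.$$

We copy both kinds of exceptional rows exactly, at a cost of $2N/\Lambda^8$ in rank. From now on we consider only the other rows. If $\theta\ge1$, approximating them by zero gives error at most $H\Lambda\eta$, which proves (4). Assume therefore that $\theta<1$.

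**Step 2: Decomposition into scales.** Let $k=\lceil2\Lambda\rceil$, and let $\Psi$ be the distribution function of the mean of $k$ independent uniform variables on $[0,1]$. Then $|\Psi^{(k)}|\le(2k)^k$ almost everywhere. Define
$$\psi_\lambda(t)=t\,\Psi(t/\lambda),\qquad\phi_\lambda=\psi_{\lambda/2}-\psi_\lambda.$$
The function $\phi_\lambda$ takes values in $[0,\lambda]$ and vanishes outside $(0,\lambda)$.

On a subinterval of $[-\Lambda,\Lambda]$ of length $\lambda/100$, Taylor's theorem approximates $\psi_\lambda$ and $\phi_\lambda$ by polynomials of degree $k$, with error at most $2\Lambda(2e/50)^k$. These errors are negligible in (4), since $\eta h\theta^3\ge e^{-5\Lambda}$. The polynomials of degree at most $k$ in $D$ variables form a space of dimension $\Lambda^{O(D)}$.

Let $\lambda$ range over the $O(\Lambda)$ numbers $\theta h,\theta h/2,\dots$ that are at least $\theta^3h$. Then
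$$t_+=\psi_{\theta h}(t)+\sum_\lambda\phi_\lambda(t)+r(t),\qquad0\le r(t)\le\min\{t_+,\theta^3h\}.$$
Dropping $r$ costs at most $\Lambda\eta h\theta^3$. We now approximate each of the other terms with rank $\Lambda^{O(D)}m_0$, where the exponent does not depend on $C_3$. For large $C_3$, the total rank is then at most $N/\Lambda^7$.

**Step 3: The largest scale.** Apply Lemma 4(2), with parameter $h$, to the convex hull of the nonexceptional points. This gives $\Lambda^{O(D)}s$ ellipsoids, and every $\beta$ is at most $2H$ on each $E^+$. By (H), either $\beta\le0$ on $E$, or $\beta$ has oscillation at most $6H$ there.

Divide $E$ into $(\Lambda^{O(1)}/\theta)^D$ pieces, each contained in a copy of $E$ scaled by $\theta h/(600H)$. On each piece, every $\beta$ is nonpositive or has oscillation at most $\theta h/100$. Polynomial approximation on these pieces handles $\psi_{\theta h}$ with rank $\Lambda^{O(D)}m_0$.

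**Step 4: The other scales.** Fix $\lambda$ and put $\rho=(\theta^3h/\lambda)^{1/2}$, so that $\lambda\le\theta\le\rho\le1$. Apply Lemma 5 to the points, with a uniformly random query and the bound $\Lambda^9\eta$. Apply it also to the queries, with a uniformly random point among all $N$ and the bound $\Lambda\eta$. Assign each point $v$ to a cell $F(v)$ containing it, and each query $y$ to a cell $F^*(y)$ containing it.

Call $(v,y)$ *regular* if $t(\cdot,y)$ is $\lambda$-regular on $F(v)$ and $t(v,\cdot)$ is $\lambda$-regular on $F^*(y)$. The fraction of irregular pairs is $\lesssim\rho^2\eta/\lambda$. An error of $\lambda$ on all of them costs $\lesssim\lambda\rho^2\eta=\eta h\theta^3$.

Let $a=\Lambda^{C_2D}m_0(\rho\lambda)^D$. *Select* all cells of either kind with volume at most $a$, and all point cells that are assigned more than $N/m_0$ points. By Lemma 5, at most $\Lambda^{O(D)}m_0$ cells are selected.

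On the rows of each selected point cell, approximate each column of $\phi_\lambda(t(v,y))$ by a polynomial in $v$, using zero if the column is not $\lambda$-regular on the cell. On the remaining rows, treat the selected query cells in the same way, using polynomials in $y$. Use zero everywhere else. The rank is at most $\Lambda^{O(D)}m_0$.

It remains to count regular pairs with $0<t(v,y)<\lambda$ and neither cell selected. For such a pair, both oscillations are at most $\lambda/100$. For $v'\in F(v)$ and $y'\in F^*(y)$,
$$|t(v',y')|\le|t(v',y)+t(v,y')-t(v,y)|+|v'-v|\,|y'-y|\le3\lambda.$$
Hence $F(v)$ lies in the convex set
$$K_y=\{v'\in[-2,2]^D:|t(v',y')|\le3\lambda\text{ for all }y'\in F^*(y)\}.$$

For convex $A\subset\mathbb R^D$, the symmetric convex hull $\widehat A$ of $A\times\{1\}$ has volume at least $|A|/(D+1)$. We have $\widehat{K_y}\subset3\lambda\,(P\widehat{F^*(y)})^\circ$. The Blaschke–Santaló inequality therefore gives
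$$|K_y|\le\Lambda^{O(D)}\lambda^{D+1}/a.$$
By bounded overlap, $K_y$ contains at most $\Lambda^{O(D)}\lambda^{D+1}/a^2$ unselected point cells. Each is assigned at most $N/m_0$ points. For large $C_2$, the fraction of pairs in question is thus at most
$$\frac{\lambda^{D+1}}{m_0^3(\rho\lambda)^{2D}}=\frac\lambda{s^3h^D}=\frac{\lambda\eta}{h^2}.$$
They contribute at most $\lambda^3\eta/h^2\le\eta h\theta^3$ to the error, since $\lambda\le\theta h$. This proves (4). ∎

Partial coloring converts Lemma 6 into a coreset for ReLU loss. The multipliers below will account for differences between row norms.

**Lemma 7.** *Let $v_1,\dots,v_{n'}\in Q$ with $n'\le n$. Let $a_{ki}\in[-1,1]$ for $0\le k\le T\le\Lambda-1$, with $a_{0i}=1$. There are weights $w_i\ge0$, of which at most $\Lambda^{O(1)}m$ are nonzero, such that $\sum_iw_i\le n'$ and, for all $k$ and all affine $\beta$,*
$$\Big|\sum_i(w_i-1)a_{ki}\beta(v_i)_+\Big|\le\epsilon\,\Phi(\beta),\qquad\text{where }\ \Phi(\beta)=\sum_i\beta(v_i)_++\frac{n'\|\beta\|}\mu.$$

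**Theorem 5.** *Every $\mu$-complex input has a coreset with at most $(d\log(nd\mu/\epsilon))^{O(1)}m$ rows.*

*Proof.* Whether given weights form a coreset depends only on the column space of $\mathbf X$. We may therefore replace $\mathbf X$ by an Auerbach basis $\mathbf U$ of that space. If the rank is below $d$, we add zero columns and take queries to vanish on them. The rows $u_i$ and the queries satisfy
$$\sum_i\|u_i\|_\infty\le d,\qquad\|\beta\|_\infty\le\|\mathbf U\beta\|_1.$$
Every nonzero row has $(nd)^{-O(1)}\le\|u_i\|_\infty\le1$. For the lower bound, express in this basis an integer column of $\mathbf X$ whose $i$-th entry is nonzero.

Merge the zero rows into one weighted row. Let $T=\lceil10\log(2d\mu/\epsilon)\rceil$. Divide the other rows into $\Lambda^{O(1)}$ classes, by the position and sign of a largest entry, and by the value of $\|u_i\|_\infty$ up to a factor $1+1/(2T)$. In a class with $n'$ rows and smallest norm $r$, we can write
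$$u_i^T\beta=\varrho_i\beta'(v_i),\qquad1\le\varrho_i\le1+\tfrac1{2T},$$
where $v_i\in Q$ and $\beta'$ is affine with $\|\beta'\|=r\|\beta\|_\infty$.

Logistic loss is a mixture of shifted ReLU losses:
$$\ell(\varrho t)=\int_{\mathbb R}(t-\tau)_+\,g(\varrho,\tau)\,d\tau,\qquad g(\varrho,\tau)=\frac{\varrho^2}{4\cosh^2(\varrho\tau/2)}.$$
For $|\tau|\le T$, the function $g(\cdot,\tau)$ is analytic on the complex disk $|\varrho-1|\le1/T$. Its modulus there is within constant factors of $\ell''(\tau)$. Cauchy's estimate gives
$$g(\varrho_i,\tau)=\sum_{k\ge0}g_k(\tau)a_{ki},\qquad a_{ki}=(2T(\varrho_i-1))^k,\qquad|g_k(\tau)|\le C2^{-k}\ell''(\tau).$$
The terms with $k>T$ or $|\tau|>T$ contribute $O(T2^{-T})(1+|t|)$ to $\ell(\varrho_it)$.

Apply Lemma 7 with these multipliers, and integrate its guarantee for $\beta'-\tau$ over $|\tau|\le T$. Since $\ell''(\tau)\le Cg(\varrho_i,\tau)$ in this range, the sums over the class satisfy
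$$\Big|\sum_i(w_i-1)\ell(u_i^T\beta)\Big|\le C\epsilon\Big(\sum_i\ell(u_i^T\beta)+\frac{n'(1+r\|\beta\|_\infty)}\mu\Big).$$
Summing over the classes and using (2), the total error is at most
$$C\epsilon\Big(\mathcal L(\beta)+\frac{n+d\|\mathbf U\beta\|_1}\mu\Big)\le6Cd\epsilon\,\mathcal L(\beta).$$
Replacing $\epsilon$ by $\epsilon/(6Cd)$ completes the proof. ∎

### 3.3 Proof of Theorem 1

The lower bound is Theorem 2. For the upper bound, storing $\mathbf X$ takes $\tilde O(nd)$ bits.

A coreset takes $\tilde O(d)$ bits per row. Indeed, the query $\beta=0$ shows that its weights are at most $2n$, and rounding them to multiples of $\epsilon$ adds error at most $\epsilon\mathcal L(\beta)$.

If $d<\log(\mu/\epsilon)$, Theorem 5 gives $\tilde O(m)$ bits for every $\delta$. Otherwise $m=\Theta(\mu/\epsilon^2)$. The coreset of [4] then takes $\tilde O(d^2m)$ bits, and the median of $O(\log(1/\delta))$ copies of Theorem 4 takes $\tilde O(dm\log(1/\delta))$ bits. We use the smallest of these structures. ∎

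Converting coresets to bits in the same way, Theorem 2 also bounds their size from below.

**Corollary 1.** *In the range of Theorem 1, the worst-case size of a smallest coreset is $\tilde\Theta(\min\{n,dm\})$.*

## 4 Future work

Theorem 1 leaves polylogarithmic factors undetermined. In particular, we do not know whether Theorem 3 is tight up to a constant factor once the cost of storing a basis is set aside. Our upper bounds also concern space alone. It would be useful to construct the coresets of Theorem 5 by a practical algorithm.

## A Preliminaries

**Coresets [4].** Every $\mu$-complex matrix has a coreset for logistic loss with $\tilde O(d\mu/\epsilon^2)$ rows.

**Partial coloring [21].** Let $f_j\in\mathbb R^N$ and $c_j\ge0$ satisfy $\sum_je^{-c_j^2/16}\le N/16$. Then some $\chi\in[-1,1]^N$ has at least $N/2$ coordinates equal to $\pm1$ and satisfies $|\langle\chi,f_j\rangle|\le c_j|f_j|$ for all $j$. This exact form follows from the approximate form in [21] by compactness.

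**Self-concordance [19, 20].** Let $f$ be the logarithmic Laplace transform of a log-concave density supported on a convex body. Put $E_v(r)=\{v+z:z^T\nabla^2f(v)z\le r^2\}$. There is an absolute constant $r_0\in(0,1)$ such that
$$\tfrac12\nabla^2f(v)\preceq\nabla^2f(v')\preceq2\nabla^2f(v)\qquad\text{for }v'\in E_v(r_0).\tag{5}$$
Directional second and third derivatives of $f$ are central moments of log-concave variables. Thus (5) follows from the bound $\mathbb E|Y-\mathbb EY|^3\le C(\operatorname{Var}Y)^{3/2}$ for such variables and [20, Theorem 2.1.1].

**Blaschke–Santaló inequality.** An origin-symmetric convex body $K$ and its polar satisfy $|K|\,|K^\circ|\le|\mathbb B|^2$.

**Auerbach's lemma.** Every subspace of $\ell_1^n$ has a basis matrix $\mathbf U$ whose columns have $\ell_1$ norm one and which satisfies $\|\beta\|_\infty\le\|\mathbf U\beta\|_1$.

**Iterated Khintchine inequality.** For independent uniform sign vectors, $\mathbb E|\sum_j\gamma_j\sigma^1_{j_1}\cdots\sigma^t_{j_t}|\ge2^{-t/2}\|\gamma\|_2$.

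**INDEX.** A data structure that returns any requested bit of a $d$-bit string with probability $2/3$ uses $\Omega(d)$ bits.

## B Proofs

**Proof of Lemma 2.** For $w\in[1,2]^k$, let $f(w,b)=\sum_v\gamma_v(w\cdot v-b)_+$. Its second difference in $b$ is
$$g(w,b)=f(w,b-\tfrac14)-2f(w,b)+f(w,b+\tfrac14)=\sum_v\gamma_v\big(\tfrac14-|w\cdot v-b|\big)_+.$$
This vanishes unless $-1/4\le b\le2kL$. The tent function has Fourier transform $\sin^2(\pi\xi/4)/(\pi\xi)^2$, which is bounded below on $[1,2]$. By Plancherel's theorem,
$$\iint g^2\,db\,dw\ge c\int_1^{1+1/k}\int_{[1,2]^k}\Big|\sum_v\gamma_ve^{2\pi\mathrm i\xi w\cdot v}\Big|^2dw\,d\xi\ge\frac{c\,\|\gamma\|_2^2}{ek}.$$
The last step uses that $\xi[1,2]^k$ contains a unit cube and that $\xi^k\le e$.

Hence $|f(w,b)|\ge c'\|\gamma\|_2/(k\sqrt L)$ at some point with $|b|\le3kL$. Divide the affine function by its first slope, which lies in $[1,2]$. Then round the other coefficients toward zero with precision $(2kL)^{-Ck}$. Since $\|\gamma\|_1\le L^{k/2}\|\gamma\|_2$, these steps lose only a constant factor. Let $\mathcal W$ consist of all possible rounded functions, together with $s-3kL$. ∎

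**Proof of Theorem 4.** The function $\ell(t)-t_+$ takes values in $[0,1]$. Estimate its sum over the rows from $T'$ uniformly sampled rows. By (2), the variance is at most $n\mathcal L/T'\le5\mu\mathcal L^2/T'$. With $T'=O(\mu/\epsilon^2)$, the error is at most $\epsilon\mathcal L/2$ with probability $0.99$. It remains to estimate $\|t^+\|_1$ for $t=\mathbf X\beta$.

*One test.* Let $k=\lceil C\log(n\mu/\epsilon)\rceil$. For each $i\le n$, take an independent rate-one Poisson process $\Gamma_{i1}<\Gamma_{i2}<\cdots$ with independent uniform marks $g_{ij}\in\{-1,1\}^k$. Let column $i$ of $\mathbf S\in\mathbb R^{k\times n}$ be $\sum_jg_{ij}/\Gamma_{ij}$. Given the arrival times, these series converge in $L_2$ in any order. Set $Y=1$ if $\operatorname{sign}(\mathbf St)=g_{i1}$ for some $i$, and $Y=0$ otherwise.

Suppose that $\|t\|_1=1$. The times $\Gamma_{ij}/|t_i|$ merge into a rate-one process $\Gamma_1<\Gamma_2<\cdots$, and
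$$\mathbf St=\sum_jg'_j/\Gamma_j,$$
where the signed marks $g'_j$ are again independent and uniform. The index $I$ of the first arrival has distribution $(|t_i|)_i$ and is independent of these times and signed marks. Each coordinate of $\mathbf St$ is Cauchy with scale $\pi/2$, because $\int_0^\infty(1-\cos(\xi/x))\,dx=\pi|\xi|/2$.

The number $\kappa=\Pr[\operatorname{sign}(\mathbf St)=g'_1]$ does not depend on $t$, and $\kappa\ge c/k$. Indeed, with probability $1/(2ek)$ we have $\Gamma_1\le1/(2k)$ and $\Gamma_2>1$. Given this event, the remaining terms have second moment one in each coordinate. Chebyshev's inequality shows that the first term then determines all the signs with probability at least $1/2$.

Now condition on all the times and fix $i\ne I$. In each coordinate, the first term has sign opposite to $g_{i1}$ with probability $1/2$, and it dominates the term containing $g_{i1}$. The sum of all other terms is independent and symmetric. So a match with $g_{i1}$ in all coordinates has probability at most $(3/4)^k$. If $t_I<0$, a match with $g_{I1}=-g'_1$ has probability at most $2^{-k}$. Therefore
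$$\big|\mathbb EY-\kappa\|t^+\|_1\big|\le n(3/4)^k.$$

*The estimator.* Take $T=\lceil Ck\mu/\epsilon^2\rceil$ independent tests, and return
$$\frac2{\pi\kappa}\cdot\operatorname{mean}(Y)\cdot\operatorname{median}|(\mathbf St)_1|.$$
This is positively homogeneous in $t$ and vanishes at $t=0$. It is thus enough to consider $t$ in $\mathcal T=\{t:\|t\|_1=1,\ \|t^+\|_1\ge1/(2\mu)\}$. For such $t$, Chebyshev's inequality gives relative error at most $\epsilon/4$ with probability $0.99$.

*Storage.* Call an outcome of the tests *good for $t$* if this accuracy holds, all entries of the matrices $\mathbf S$ have magnitude at most $100nkT$, and all coordinates of the vectors $\mathbf St$ have magnitude at least $1/(100kT)$. By the Cauchy tail and density bounds, this has probability at least $0.97$.

For a good outcome, we may round the matrices to precision $\zeta=(n\mu/\epsilon)^{-C}$ and move $t$ by $\zeta$ in $\ell_1$. For large $C$, this preserves every sign and leaves relative error at most $\epsilon/2$. The set $\mathcal T$ has a $\zeta$-net of size $e^{\tilde O(n)}$. By Hoeffding's inequality and a union bound, there is a fixed list of $\tilde O(n)$ outcomes such that, for each net point, 95% of them are good.

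This list is independent of $\mathbf X$ and is part of the query algorithm. We store a random index into it and the exact products of the rounded matrices with $\mathbf X$, declaring failure if the entry bound is violated. This takes $\tilde O(dkT)=\tilde O(d\mu/\epsilon^2)$ bits. ∎

**Proof of Lemma 3.** Put $g(v)=\Lambda^3(G(v)+L|v|^2)$ and $R=10\Lambda^3L\sqrt D$. With $g^*$ the convex conjugate of $g$, define
$$f(v)=\log\int_{|y|\le R}e^{v\cdot y-g^*(y)}\,dy.$$
If $|v|\le2\sqrt D$, the exponent attains its maximum $g(v)$ at a subgradient of norm at most $R-1$. Since $g$ is $1$-strongly convex, $\nabla g^*$ is $1$-Lipschitz. The exponent is therefore at least $g(v)-1/2$ on a unit ball around that subgradient. Hence
$$|f(v)-g(v)|=O(D\log(DR))=O(\Lambda^2).$$

Let $v\in Q$, $v+z\in E_v(r_0)$ and $|z|\le1$. By (5), $f(v+z)+f(v-z)-2f(v)\le2$. Consequently,
$$G(v+z)+G(v-z)-2G(v)+2L|z|^2\le O(1/\Lambda)\le\tfrac12.$$
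This forces $|z|\le L^{-1/2}/2$, so by convexity the restriction $|z|\le1$ holds on all of $E_v(r_0)$. It also shows that a tangent $\alpha$ to $G$ at $v$ satisfies $\alpha\le G\le\alpha+1$ there.

Let $r=r_0/(10\Lambda)$. Choose a maximal set of centers in $Q$ for which the $E_v(r/5)$ are disjoint, and take $E=E_v(r)$. The set is finite because $\nabla^2f$ is bounded. By (5) and maximality, these ellipsoids cover $Q$. They satisfy property 1.

If $x\in E^+$, then (5) shows that $E_v(r/5)$ lies in $E_x(r_0)$ and contains a translate of $E_x(r/10)$. Comparing volumes bounds the overlap by $(100\Lambda)^D$.

Finally, $|E|=|\mathbb B|r^D(\det\nabla^2f(v))^{-1/2}$. Using (5) and the injectivity of $\nabla f:\mathbb R^D\to R\mathbb B$,
$$\sum_E\frac1{|E|}\le\Lambda^{O(D)}\sum_v\int_{E_v(r/5)}\det\nabla^2f\le\Lambda^{O(D)}|R\mathbb B|\le\Lambda^{O(D)}L^D.\qquad∎$$

**Proof of Lemma 4.** For part 1, apply Lemma 3 to $G=(3/t)\operatorname{dist}(\cdot,K)$ and keep the ellipsoids that meet $K$. The function $\alpha+1$ is nonnegative on $E^+$ and is at most $1$ on $E\cap K$. By (H), $G\le3$ on $E^+$, so $E^+\subset K+t\mathbb B$.

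For part 2, let $K'=K+t\mathbb B$, and define the depth of a point as its distance to the complement of $K'$. Points of $K$ have depth in $[t,2]$. For $\tau=t,2t,4t,\dots$ up to $2$, apply part 1, with parameter $\tau/2$, to the convex set of points of $K$ with depth at least $\tau$. Keep only the ellipsoids containing a point of depth less than $2\tau$. Together they cover $K$, and each satisfies $E^+\subset K'$.

Apply (H) to the distance from the supporting hyperplane of $K'$ nearest to that point. It shows that all of $E$ has depth at most $6\tau$. This shell of $K'$ has volume at most $6\tau$ times the surface area of $[-2,2]^D$. Bounded overlap gives $\sum|E|\le\Lambda^{O(D)}\tau$.

By Cauchy–Schwarz, the number of ellipsoids at scale $\tau$ is at most
$$\Big(\sum|E|\cdot\sum\frac1{|E|}\Big)^{1/2}\le\Lambda^{O(D)}\tau^{-(D-1)/2}.$$
Summing over the $O(\Lambda)$ scales proves the claim. ∎

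**Proof of Lemma 5.** Apply Lemma 4(1) with $t=\lambda/(\rho\Lambda)$. On every $E^+$, the gradient bound gives
$$\mathbb E\,(\beta-\lambda/\rho)_+\le\eta.$$

Fix $E$ and use coordinates in which $E=\mathbb B$. Let $\sigma=|\nabla\beta|$ in these coordinates. Let $\mathcal A$ be the event that $\sigma\ge\lambda/\rho$ and $\beta$ is positive somewhere on $2\mathbb B$. On $\mathcal A$ we have $\beta(0)\ge-2\sigma$, so $\beta\ge\sigma+\lambda/\rho$ at one of the points $\pm\Lambda e_j\in E^+$. Hence $\mathbb E[\sigma\mathbf 1_{\mathcal A}]\le2D\eta$.

Apply Lemma 3 to
$$G=\frac{\mathbb E[\beta_+\mathbf 1_{\mathcal A}]}{\rho^2\eta},\qquad L=\Lambda^2/\rho^2,$$
and keep the resulting ellipsoids $F$ that meet $\mathbb B$. They have diameter at most $\rho/\Lambda$ and lie in $2\mathbb B\subset E^+$.

Collect these ellipsoids over all $E$. In the original coordinates, they have bounded overlap and diameter at most $\rho\sqrt t\le\sqrt\lambda$. Moreover,
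$$\sum_F\frac1{|F|}\le\Lambda^{O(D)}\rho^{-2D}\sum_E\frac1{|E|}\le\Lambda^{O(D)}(\rho\lambda)^{-D}.$$

Outside $\mathcal A$, the function $\beta$ is nonpositive on $F$ or has oscillation at most $\lambda/\Lambda$, so it is regular. Suppose instead that $\beta$ is irregular, and now use coordinates in which $F=\mathbb B$. Its slope $\sigma'$ exceeds $\lambda/200$, and $|\beta(0)|\le\lambda+\sigma'\le201\sigma'$. Thus, for some $j$,
$$\beta(\Lambda e_j)_++\beta(-\Lambda e_j)_+-2\beta(0)_+=\big(\Lambda|\partial_j\beta|-|\beta(0)|\big)_+\ge\lambda.$$
These second differences are always nonnegative, and each corresponding second difference of $G$ is at most $2$. Summing over $j$ gives $\lambda\Pr[\beta\text{ is irregular}]\le2D\rho^2\eta$. ∎

**Proof of Lemma 7.** We maintain $\sum_iw_i\le n'$. By homogeneity and the Lipschitz property, it then suffices to obtain error $\epsilon\Phi/2$ on a net $\mathcal B$ of $\{\|\beta\|=1\}$ with mesh $\epsilon/(20d\mu)$. We may take $|\mathcal B|\le e^\Lambda$.

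Start with $w_i=1$ and proceed in rounds. Each round begins by setting all weights below $\epsilon/(4d\mu)$ to zero. An index is removed only once, so the total error from these removals is at most $\epsilon n'/(4\mu)\le\epsilon\Phi/4$.

Stop if at most $\Lambda^{C+1}m$ weights remain. Otherwise they fall into at most $\Lambda$ dyadic classes. Take the largest class, which has $N\ge\Lambda^Cm$ indices and weights in some interval $[w_0,2w_0]$. We have $Nw_0\le n'$. Inductively, the guarantee for $k=0$ gives $w_0\sum_{\rm class}\beta(v_i)_+\le2\Phi(\beta)$.

For each $\beta\in\mathcal B$, let $\eta$ be the least number $2^j/\mu$, with $j\ge0$ an integer, such that the class average of $\beta(v_i)_+$ is at most $\Lambda\eta$. Then
$$1/\mu\le\eta\le1,\qquad w_0N\eta\le\Phi(\beta).$$
Apply Lemma 6 for each of the at most $\Lambda$ values of $\eta$, and add the subspaces. We obtain $W$ with $\dim W\le N/\Lambda^3$. On the class, $(\beta(v_i)_+)_i$ is the sum of a vector in $W$ and a residual $r_\beta$ satisfying
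$$w_0|r_\beta|\lesssim\Phi(\beta)\big(\mu^{1-2/d}/N\big)^{(d+2)/(2(d-1))}\le\Lambda^{-C/2}\epsilon\,\Phi(\beta).$$

Apply partial coloring to the class. Use threshold zero for $(w_i)_i$ and for the vectors $(w_ia_{ki}f_i)_i$, where $f$ ranges over a basis of $W$. There are at most $N/32$ such vectors. Use threshold $\Lambda$ for the at most $\Lambda e^\Lambda$ vectors $(w_ia_{ki}r_{\beta,i})_i$. The hypothesis of the partial coloring theorem holds.

Replace $w_i$ by $w_i(1+\chi_i)$, choosing the sign of $\chi$ so that at least $N/4$ weights vanish. The total weight is unchanged. For large $C$, every tested sum changes by at most $\epsilon\Phi(\beta)/\Lambda^3$.

Each round removes at least a $1/(4\Lambda)$ fraction of the support, so there are at most $4\Lambda^2$ rounds. Their total error is at most $\epsilon\Phi/4$, as required. ∎
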